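\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fu}{{\mathfrak u}}
\newcommand{\fm}{{\mathfrak m}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Recovering curves of small gonality from L-functions]{Recovering curves of small gonality from L-functions over the ground field}
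\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a curve over an arbitrary finite field, whose genus is at least a constant times the eighth power of its gonality, is determined by the L-functions of its Hilbert class field. No extension of the constant field is used, and the curve need not have a rational point. It follows that such a curve is determined by the maximal metabelian quotient of its arithmetic fundamental group.
\end{abstract}

\maketitle

\section{Introduction}

The abelian L-functions of a global field, indexed by the group of characters, determine the field \cite{CDL}. For a curve of genus at least two over $\F_q$, Booher and Voloch \cite[Theorem 2.5]{BV} showed that unramified characters are enough, provided that one uses them over every extension $\F_{q^r}$. Their proof rests on Zilber's solution \cite{Z} of a conjecture of Bogomolov, Korotiaev and Tschinkel \cite{BKT}, which concerns points over $\bar{\F}_q$. The analogue with a modulus, conjectured in \cite{BV2} and proved by Castle, Dan-Cohen and Hasson \cite{CDH}, also uses every $r$. A related conjecture of Sutherland and Voloch \cite{SV} uses a tower of Hilbert class fields instead.

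We ask whether the finitely many L-functions with $r=1$ already determine the curve. This fails for some curves of genus two over $\F_3$ \cite[Remark 2.8]{BV}. We show that it holds, over every finite field, for all curves whose genus is large compared with their gonality. For instance, there is an absolute constant $g_0$ such that it holds for all hyperelliptic curves of genus at least $g_0$. The field may be $\F_2$, and the curve may have no places of small degree. We expect that there are only finitely many exceptions among all curves of genus at least two, but we do not prove this: our method does not reach curves of general gonality.

The proof does not use Zilber's theorem. The L-functions tell us the dimension of every linear system on the curve $C$. Given a map $C \to B$ of small degree, certain of these dimensions record whether a sum of residues vanishes. Moving one place within its fiber changes one term of the sum, and this lets us reconstruct addition in the residue fields of $B$. From there we recover $B$ and then $C$.

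\section{$L$-functions}

Let $k=\F_q$ have characteristic $p$. Curves are smooth, projective and geometrically irreducible unless we say otherwise, and logarithms are to base $2$. We write $\cL(D)$ for the Riemann--Roch space of a divisor and $\ell(D)$ for its dimension. Fix a divisor $D_C$ of degree one on each curve $C$. It determines a Hilbert class field $H(C) \to C$ with Galois group $J_C(k)$, and for a character $\chi$ of this group we have
\[
L(t,C,\chi)=\sum_{D \ge 0}\chi([D-\deg(D)D_C])\,t^{\deg D}.
\]

\begin{Definition}
A curve $C/k$ is \emph{rigid} if the following holds. Whenever $C'/k$ is a curve and $\psi: J_C(k)\to J_{C'}(k)$ is a group isomorphism with
\begin{equation}\label{eq:match}
L(t,C,\chi\circ\psi)=L(t,C',\chi)\quad\text{for all characters $\chi$ of $J_{C'}(k)$},
\end{equation}
for some choice of $D_C$ and $D_{C'}$, the map $\psi$ is induced by an isomorphism of schemes $C \to C'$. In particular $C$ and $C'$ are then Frobenius twists of each other.
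\end{Definition}

Our main result is the following. The statement about gonality is the case $B=\PP^1$.

\begin{Theorem}\label{main}
There is an absolute constant $c_0$ with the following property. Let $C \to B$ be a morphism of degree $d$ between curves of genera $g$ and $b$ over any finite field. If $g \ge c_0\,d^8(b+1)$, then $C$ is rigid.
\end{Theorem}

We deduce it from a sharper criterion.

\begin{Definition}
Let $\pi: C\to B$ be separable of degree $d \ge 2$. Its \emph{width} $w$ is the largest integer such that $\cL(\pi^*N)=\cL(N)$ for every divisor $N$ on $B$ of degree at most $w$. We let $\kappa \le d$ be the largest degree over $k$ of the constant field of an irreducible component of $C\times_B C$.
\end{Definition}

\begin{Theorem}\label{width}
There is an absolute constant $c$ such that a curve $C$ of genus $g \ge 2$ is rigid if it has a separable map of degree at least two to a curve of genus $b$ with
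\[
w \ge 30b+c\,\kappa^2\log^2 g.
\]
\end{Theorem}

\begin{proof}[Proof that Theorem \ref{width} implies Theorem \ref{main}]
Factoring out a power of Frobenius and replacing $B$ by a Frobenius twist, we may assume that the map is separable. Choose $N$ of degree $w+1$ and $y\in\cL(\pi^*N)\setminus k(B)$. Let $B_1$ have function field $k(B)(y)$, genus $b_1$ and degree $r\ge2$ over $B$. The powers of $y$ embed $\bigoplus_{i<r}\cO_B(-iN)$ in the direct image of $\cO_{B_1}$. Comparing Euler characteristics gives
\begin{equation}\label{eq:genus}
b_1\le rb+\binom r2(w+1).
\end{equation}
Put $M=\lceil c\,d^2\log^2g\rceil$. If $w<30b+M$, then $b_1+M\le (r+30\binom r2)(b+M)\le r^5(b+M)$. Repeat with $C \to B_1$, keeping $M$ fixed. Either Theorem \ref{width} applies at some stage, or we arrive at $C$ and find that $g\le d^5(b+M)$. The latter is impossible for large $c_0$, as $d^5b\le g/c_0$ and $d^7\le (g/c_0)^{7/8}$.
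\end{proof}

\begin{Remark}
We have $\kappa=1$ if $\pi$ is Galois or has doubly transitive geometric monodromy. If $\pi$ has no intermediate curve, \eqref{eq:genus} shows that it suffices for $g$ to exceed a constant times $d^2(b+\kappa^2\log^2g)$. For $B=\PP^1$, write $\pi_*\cO_C=\cO\oplus\bigoplus_{i=1}^{d-1}\cO(-e_i)$. Then $w=\min e_i-1$, and the average of the $e_i$ is $1+g/(d-1)$. So when $\kappa=1$ and the $e_i$ are balanced, Theorem \ref{width} allows $d$ up to a constant times $g/\log^2g$. On the other hand, its hypothesis forces the gonality to be at most $g/15$.
\end{Remark}

Until the end of Section \ref{sec:curve} we assume \eqref{eq:match} and the hypothesis of Theorem \ref{width}. Extend $\psi$ to an isomorphism $\Pic C\to\Pic C'$ by $[D_C]\mapsto[D_{C'}]$.

\begin{Lemma}\label{sigma}
There is a bijection $\sigma$ from the places of $C$ to those of $C'$ with $[\sigma R]=\psi[R]$ for all $R$. Extended to divisors, it preserves $\deg$ and $\ell$. In particular $C'$ has genus $g$.
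\end{Lemma}

\begin{proof}
As in \cite{BV}, Fourier inversion shows that classes corresponding under $\psi$ contain equally many effective divisors, so $\psi$ preserves $\ell$. The number of effective divisors in a class that are not places depends only on the classes of the places of smaller degree. By induction on the degree, corresponding classes contain equally many places.
\end{proof}

The base locus of a nonempty system $|D|$ is the largest $E\ge0$ with $\ell(D-E)=\ell(D)$, so $\sigma$ preserves base loci as well.

\section{Counting places}

Riemann--Roch, applied to $\pi^*N$ with $\deg N=w$, gives $(d-1)w\le g$. Thus $b,d,w \le g$ and $dw\le 2g$, and $g$ is large if $c$ is. We use absolute constants $c_1,c_2,c_3,c$, each sufficiently large in terms of the preceding ones. Implied constants are absolute and do not depend on these. Let $n$ be the least positive integer with $q^n\ge g^{10}$, and put
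\[
\Lambda=q^n,\qquad m_0=c_1n,\qquad m_1=m_0+\kappa .
\]
Then $n=O(\log g)$ and $m_1=O(c_1\kappa\log g)$. When counting places of degree $m$, with $m_0 \le m \le g$, we say \emph{many} for at least $q^m\Lambda^{-O(1)}$ and \emph{few} for at most $q^{m/2}\Lambda^{O(1)}$. As $c_1$ is large, removing few places from many leaves many.

We use the Riemann hypothesis for abelian L-functions \cite{W} in the following standard form. Let $Y/k$ be a smooth projective connected curve of genus $g_Y$, with constant field of degree $s$. Let $\phi$ be a homomorphism on its ray class group of modulus $\fm$, and let $I$ be the image of the classes of degree zero. If a value of $\phi$ is taken on some class of degree $m$, then the number of places of degree $m$ at which it is taken is
\begin{equation}\label{eq:weil}
\frac{s\,q^m}{m\,|I|}+O\big((g_Y+\deg\fm+1)\,q^{m/2}\big).
\end{equation}
We will apply this to normalizations of possibly singular curves in $C\times C$ or $C\times C'$ whose projections have degree $g^{O(1)}$. By adjunction and the Hodge index theorem, such a curve has $g^{O(1)}$ singular points and its normalization has genus $g^{O(1)}$.

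Call a place $R$ of $C$ \emph{simple} if it is unramified and of residue degree one over $\fp=\pi(R)$. We then identify $k(R)$ with $k(\fp)$. Since $d\ge2$, \emph{a simple place is never the only place in its fiber}. A place of degree $m$ that is not simple is ramified or lies over a place of degree at most $m/2$, so there are $O(g^2q^{m/2})$ of these. Hence there are simple places of every degree between $n$ and $g$. A divisor on $B$ is a \emph{norm} if its class lies in $\pi_*\Pic C$.

\begin{Lemma}\label{ray}
Let $\fm$ be a sum of distinct places of $B$, each lying under a simple place. Let $D$ be a norm, prime to $\fm$, with $6b+2\deg\fm+m_0\le\deg D\le g$. For every $y\in\cO_\fm^*$ there are a simple place $Q$ and $h\in k(B)$ with $\dv h=D-\pi(Q)$ and $h\equiv y \pmod \fm$.
\end{Lemma}

\begin{proof}
Let $\phi$ be the norm map from the ray class group of $C$ modulo $\pi^*\fm$ to that of $B$ modulo $\fm$. The norm $\cO_{\pi^*\fm}^*\to\cO_\fm^*$ is surjective, so the image of $\phi$ contains every norm prime to $\fm$. In particular it contains $D-\dv h_0$, where $h_0\equiv y \pmod\fm$. We have $|I|\le(1+\sqrt q)^{2b}q^{\deg\fm}\le q^{3b+\deg\fm}$. With $m=\deg D$, the main term of \eqref{eq:weil} is therefore at least $q^{(m+m_0)/2}/g$. The error term and the number of non-simple places are $O(g^2q^{m/2})$.
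\end{proof}

A \emph{pair} over $\fp$ consists of two distinct simple places $R^0,R^1$ over $\fp$, where $m_0\le\deg\fp<m_1$. For a function $f$ regular at both, put $\delta f=f(R^1)-f(R^0)\in k(\fp)$.

\begin{Lemma}\label{pairs}
Let $f\in k(C)\setminus k(B)$ have degree $O(g)$. For some $m$, many places of $B$ of degree $m$ lie under a pair with $\delta f\ne0$.
\end{Lemma}

\begin{proof}
As $\pi$ is separable, the two pullbacks of $f$ differ on some component $Y$ of $C\times_BC$. Choose $m\in[m_0,m_1)$ divisible by the degree of its constant field. The normalization of $Y$ has many places of degree $m$. Discard the few that lie over a branch point or a place of smaller degree of $B$, or at which the two pullbacks have a pole or agree. The others give pairs as required, and at most $d^2$ lie over any one place.
\end{proof}

\section{Recovering the map}

Put $w'=\lfloor w/2\rfloor-2b \ge 13b+\frac c3\kappa^2\log^2g$, and call a place \emph{small} if its degree is at most $w'$.

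\begin{Proposition}\label{map}
There are a curve $B'$ of genus $b$, a separable map $\pi':C'\to B'$ of degree $d$ and width at least $w'$, and a degree-preserving bijection $\fp\mapsto\fp'$ between the small places of $B$ and $B'$, such that $\sigma\pi^*\fp=\pi'^*\fp'$. A divisor $D$ supported on small places is principal, respectively canonical, if and only if $D'$ is.
\end{Proposition}

\begin{proof}
Take $N$ on $B$ of degree $\nu=\lfloor w/2\rfloor$ and put $M=\sigma\pi^*N$. Then $|M|$ has no base points and $\ell(M)=\nu+1-b$. Let $\varphi$ be the map it defines, let $B'$ be the normalization of the image, and let $\pi': C' \to B'$ be the induced map. Thus $M\sim\pi'^*N'$ for a divisor $N'$ with $\ell(N')=\ell(M)$. For any place $R$ over a place $\fp$ we have
\begin{equation}\label{eq:fiber}
\ell(jM-\sigma R)=\ell(jM-\sigma\pi^*\fp)=\ell(jN-\fp),\qquad j=1,2.
\end{equation}

Let $R$ be simple of degree $m_0$ and put $F=\sigma\pi^*\fp$. By \eqref{eq:fiber}, a section of $M$ that does not vanish at $\sigma R$ vanishes nowhere on $F$; use one to trivialize $M$ along $F$. The images of $H^0(M)$ and $H^0(2M)$ in $\cO_F$ both have dimension $m_0$, and the first contains $1$. So they coincide and form a subalgebra, which maps isomorphically to the field $k(\sigma R)$. Hence $\varphi$ sends the scheme $F$ to a reduced closed point of degree $m_0$. The fiber over this point is exactly $F$, since $|M-F|$ has no base points. The image of $\varphi$ has $O(g^2)$ singular points, so we can choose $R$ for which this point is smooth. It follows that $\pi'$ has degree $d$ and is unramified at $\sigma R$, hence separable. Now $\deg N'=\nu$ and $\ell(N')=\nu+1-b>\nu/2+1$. By Clifford's theorem $N'$ is nonspecial, so $B'$ has genus $b$.

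Let $R$ now be any place, with $R$ over $\fp$ and $\sigma R$ over $\fp'$. Then $\ell(N-\fp)=\ell(N'-\fp')$. If $\fp$ or $\fp'$ is small this number exceeds $b$, so both divisors are nonspecial and $\deg\fp=\deg\fp'$. Both have degree at least $2b$, so neither has base points. Comparing the base loci of $\pi^*N-R$ and $M-\sigma R$ gives $\sigma\pi^*\fp=\pi'^*\fp'$.

If a divisor $E$ on $B'$ has degree at most $\nu-b$, multiplication by a nonzero element of $\cL(N'-E)$ shows that $\cL(\pi'^*E)\subset k(B')$. This bounds the width. Finally, $\ell(D)=\ell(\pi^*D)=\ell(\pi'^*D')=\ell(D')$ when $D$ is supported on small places and has degree $0$ or $2b-2$.
\end{proof}

Thus $\sigma$ matches the simple places over $\fp$ with those over $\fp'$, and Lemma \ref{ray} holds for $\pi'$ too.

Fix a prime number $e$ between $6b+3m_1$ and $1.1(6b+3m_1)$, and a place $\fq_0$ of $B$ of degree $e$ lying under a simple place. Let $\cQ$ be the set of places $\fq\sim\fq_0$ that lie under a simple place. They are small, and $\fq\mapsto\fq'$ identifies $\cQ$ with the analogous set for $B'$. Choose functions with
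\[
\dv h_\fq=\fq_0-\fq,\qquad \dv h'_\fq=\fq_0'-\fq',\qquad h_{\fq_0}=h'_{\fq_0}=1 .
\]
If $\fp$ lies under a pair, Lemma \ref{ray} shows that
\begin{equation}\label{eq:onto}
\text{the $h_\fq(\fp)$ cover $k(\fp)^*/k^*$, and the $h'_\fq(\fp')$ cover $k(\fp')^*/k^*$.}
\end{equation}
Below, $A_0,A_1,A_2$ always denote sums of two elements of $\cQ$. If $A_j=\fq+\tilde\fq$, we write $h_j=h_\fq h_{\tilde\fq}$ and $h'_j=h'_\fq h'_{\tilde\fq}$.

\section{Residues}

This section proves that linear relations can be transferred from $k(\fp')$ to $k(\fp)$ in a weak form.

\begin{Proposition}\label{key}
For some $m\in[m_0,m_1)$ there are many places $\fp$ of degree $m$, each lying under a pair, with the following property. There is a nonzero $k$-subspace $\cD\subset k(\fp)$ of dimension at most $n$ such that, for all $A_0,A_1,A_2$,
\begin{equation}\label{eq:key}
h_2'(\fp')\in k\,h_0'(\fp')+k\,h_1'(\fp')\quad\Longrightarrow\quad h_2(\fp)\cD\subset h_0(\fp)\cD+h_1(\fp)\cD .
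\end{equation}
\end{Proposition}

A \emph{lift} of an effective divisor $D=\sum a_\fp\fp \neq 0$ on $B$ is a divisor $E=\sum a_\fp R_\fp$, where $R_\fp$ is a simple place over $\fp$. Let $N\sim K_B+D$, and let $\omega_D$ be a differential on $B$ with divisor $N-D$. For an effective divisor $X$ on $C$ disjoint from $E$, define a $k$-linear functional on $V=\cL(\pi^*N+X)$ by
\[
\lambda_E(f)=\sum_{R\in E}\Tr_{k(R)/k}\Res_R(f\,\pi^*\omega_D).
\]

\begin{Lemma}\label{test}
The difference $\ell(\pi^*N+X)-\ell(\pi^*N+X-E)$ equals $\deg D-1$ if $\lambda_E=0$, and equals $\deg D$ otherwise.
\end{Lemma}

\begin{proof}
The difference is the rank of the map sending $f\in V$ to the principal part of $f\,\pi^*\omega_D$ along $E$. The target has dimension $\deg D$ and is identified with the space of principal parts along $D$. By Serre duality on $B$, the subspace $\cL(N)$ maps onto the hyperplane where the total residue is zero.
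\end{proof}

We apply this as follows. Let $R^0,R^1$ be a pair over $\fp$, and let $G \ge 0$ be supported on small places other than $\fp$. Put $D_j=\fp+G+A_j$ and take $N\sim K_B+D_0$ prime to $\fp$. If $\omega$ has divisor $N-\fp-G-2\fq_0$, we can take $\omega_{D_j}=h_j\omega$. For a lift $E_j$ of $G+A_j$, let $\lambda_j^i$ be the functional attached to $R^i+E_j$. Then
\begin{equation}\label{eq:swap}
\lambda_j^1(f)-\lambda_j^0(f)=\Tr\big(h_j(\fp)\cdot\Res_\fp\omega\cdot\delta f\big).
\end{equation}

\begin{Lemma}\label{pattern}
Suppose that $G$, the lifts $E_j$ and $X$ can be chosen so that
\begin{equation}\label{eq:pattern}
\lambda_0^0=\lambda_1^0=\lambda_2^0=\lambda_0^1=\lambda_1^1=0,\qquad\lambda_2^1\ne0 .
\end{equation}
Then $h_2'(\fp')\notin k\,h_0'(\fp')+k\,h_1'(\fp')$.
\end{Lemma}

\begin{proof}
By Proposition \ref{map}, $\sigma$ takes the six lifts to lifts of the $D_j'$, and $\sigma\pi^*N\sim\pi'^*(K_{B'}+D_0')$. By Lemmas \ref{sigma} and \ref{test}, the corresponding functionals on $C'$ also satisfy \eqref{eq:pattern}. So on $C'$ the difference \eqref{eq:swap} is zero for $j=0,1$ and nonzero for $j=2$. But it depends linearly on $h_j'(\fp')$.
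\end{proof}

It therefore suffices to arrange \eqref{eq:pattern} whenever the right side of \eqref{eq:key} fails. For small $q$ we do this by varying the lifts, and for large $q$ by varying $X$.

\begin{proof}[Proof of Proposition \ref{key} when $q\le g^{c_2\kappa}$]
Here $n\log q\le(c_2+10)\kappa\log g$. Put $u=6b+\lceil c_3\kappa^2\log^2g\rceil$. Choose an effective $N$ of degree $2b-2+2e+u\le w$ such that $N-K_B$ is a norm, and put $W=\cL(N)=\cL(\pi^*N)$. Fix a simple place of degree $n$, and let $X$ be its least multiple for which $V=\cL(\pi^*N+X)$ is larger than $W$. Then $\dim V/W\le n$. As $X$ contains no whole fiber, $V\cap k(B)=W$. By Riemann--Roch, the functions in $V$ have degree $O(g)$.

We only use pairs away from the support of $N$. Apply Lemma \ref{pairs} to one $f\in V\setminus W$. For each of the resulting places $\fp$, with its pair $R^0,R^1$, put $\cD=\delta(V)$. This is nonzero and has dimension at most $n$.

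A pair over a place $\mathfrak r$, together with $y\in k(\mathfrak r)$, gives a functional $f\mapsto\Tr(y\,\delta f)$ on $V/W$. Call a functional \emph{popular} if it arises from more than $1+6n\log q$ places $\mathfrak r$. For each $f\in V\setminus W$, Lemma \ref{pairs} provides many places giving a functional that is nonzero at $f$. There are at most $\Lambda$ functionals, so one of these is popular. Hence $(V/W)^*$ has a basis $(\nu_i)$ of popular functionals. Choose also $t_1,\dots,t_s\in k^*$, with $s\le2\log q$, whose subset sums cover $k$: multiply an $\F_p$-basis of $k$ by the powers of $2$ less than $p$. For each $j\in\{0,1,2\}$ and all $i$ and $a$, choose a pair over a place $\fp_{jia}$ and an element $y_{jia}$ giving the functional $t_a\nu_i$. By popularity, these places can be taken distinct from each other and from $\fp$. Put $\fm=\fp+\sum\fp_{jia}$. Since $\deg\fm\le(1+6n\log q)m_1$, we have $u\ge 6b+3\deg\fm+m_0$.

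Suppose that the right side of \eqref{eq:key} fails. Choose $y\in k(\fp)^*$ such that $x \mapsto \Tr(yx)$ vanishes on $h_0(\fp)\cD+h_1(\fp)\cD$ but not on $h_2(\fp)\cD$. Let $\omega_*$ be a rational differential on $B$ with a simple pole at each place of $\fm$. The divisor $N-\fm-2\fq_0-\dv\omega_*$ is a norm, prime to $\fm$, of degree $u-\deg\fm$. Lemma \ref{ray} gives a place $\fu$ under a simple place and a differential $\omega=h\omega_*$ with
\[
\dv\omega=N-\fm-\fu-2\fq_0,\qquad \Res_\fp\omega=y,\qquad \Res_{\fp_{jia}}(h_j\omega)=y_{jia}.
\]
Take $G=\fm-\fp+\fu$. The places of the $D_j$ are small and have degree greater than $n$, so every lift is disjoint from $X$.

Fix $j$, and start with a lift $E_j$ using the first member of each of the chosen pairs. Changing to the second member over $\fp_{jia}$ adds $t_a\nu_i$ to $\lambda^0_j \in (V/W)^*$. The subset sums of the $t_a\nu_i$ cover $(V/W)^*$, so we can arrange that $\lambda_j^0=0$. Having done this for each $j$, we obtain \eqref{eq:pattern} from \eqref{eq:swap} and the choice of $y$.
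\end{proof}

For large $q$ we need the explicit Lang--Weil estimate of Cafure and Matera \cite{CM}. It says that a geometrically irreducible affine $k$-variety $\mathcal Y$ of dimension $r>0$ and degree $\theta$, with $q>2(r+1)\theta^2$, satisfies
\begin{equation}\label{eq:CM}
\big|\#\mathcal Y(k)-q^r\big|\le(\theta-1)(\theta-2)q^{r-1/2}+5\theta^{13/3}q^{r-1}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{key} when $q>g^{c_2\kappa}$]
Here $n=1$ and $C$ has at least $q/2$ rational points. Apply Lemma \ref{pairs} to a nonconstant function of degree at most $g+1$ whose only pole is a simple rational point. Let $\fp$, of degree $m$, be one of the resulting places, with pair $R^0,R^1$. Take $\cD=k$ and suppose that $h_2(\fp)\notin kh_0(\fp)+kh_1(\fp)$.

Choose a simple place $U$ of degree $m$ over $\fu\ne\fp$, at which no nonzero function in the span of the $h_j$ vanishes. This excludes few places. Put $G=\fu$ and fix lifts $E_j\ge U$, with $E_0=E_1$ if $A_0=A_1$. As $|K_B+D_0|$ has no base points and $q$ is large, we can take $N$ effective and disjoint from the $D_j$. Put $T=R^1+U$, so that $\cO_T=k(R^1)\times k(U)$.

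We will take $X=X_0+Z$ with $\deg Z=2m$, and we first choose $X_0$. Since $\deg(N+\fp+\fu)\le w$ and $T$ contains no whole fiber, $\ell(\pi^*N+T)=\ell(\pi^*N)$. So the space $H^0(K_C-\pi^*N)$ of differentials vanishing on $\pi^*N$ surjects onto $K_C|_T$. Impose vanishing at rational points, one at a time, each lowering the dimension of the kernel by one, until this map is bijective. Then impose vanishing at one more rational point, at which neither of the two summands of $K_C|_T$ (now viewed as spaces of differentials) vanishes identically. Let $X_0$ be the sum of these points and put $\Omega=H^0(K_C-\pi^*N-X_0)$. Then $\cL(\pi^*N+X_0)=\cL(N)$, and $\Omega$ maps isomorphically to a hyperplane of $K_C|_T$ that contains neither summand.

Each $\lambda_j^i$ vanishes on $\cL(\pi^*N+X_0)$. By Serre duality there is a differential $\xi_j^i$ on $C$ with the same principal part as $\pi^*(h_j\omega)$ along $R^i+E_j$, which is regular elsewhere and vanishes on $\pi^*N+X_0$. Put $\eta_j=\xi_j^1-\xi_j^0$, which has poles only at $R^0$ and $R^1$. Let $\Xi$ be the span of $\Omega$ and $\xi_0^0,\xi_1^0,\xi_2^0,\eta_0,\eta_1$. The map $\rho$ taking residues along $T$ satisfies
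\[
\rho(\xi_j^0)=\big(0,\,h_j(\fu)\Res_\fu\omega\big),\qquad \rho(\eta_j)=\big(h_j(\fp)\Res_\fp\omega,\,0\big).
\]
The only possible linear relation among the $h_j$ comes from $A_0=A_1$. It follows that $\rho$ is injective on $\Xi/\Omega$ and that $\rho(\eta_2)\notin\rho(\Xi)$.

Let $\zeta$ be a regular differential with no zero on $T$. Choose a very ample divisor $H\ge\dv\zeta+X_0+\pi^*(N+D_0+D_1+D_2)$ of degree $O(g)$, and embed $C^\circ=C\setminus H$ in affine space using $\cL(H)$. Let $\mathcal Z$ be the Weil restriction parametrizing $k$-morphisms $\Spec\cO_T\to C^\circ$. Geometrically it is $(C^\circ)^{2m}$. For $\xi\in\Xi+k\eta_2$, evaluate $\xi/\zeta$ and a fixed basis of $\Omega/\zeta$ at a point of $\mathcal Z$. This gives $2m$ vectors in $\cO_T$, whose determinant $\Delta_\xi$ is a polynomial of degree at most $2m$ on $\mathcal Z$. Consider the conditions
\begin{equation}\label{eq:det}
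\Delta_\xi=0\ \text{ for $\xi$ in a basis of $\Xi/\Omega$},\qquad \Delta_{\eta_2}\ne0 .
\end{equation}
A solution over $k$ is a closed immersion, whose image $Z$ satisfies $\Xi|_Z=\Omega|_Z$ and $\eta_2|_Z\notin\Omega|_Z$. Put $X=X_0+Z$. The residue theorem gives $\lambda_j^i(f)=-\sum_{R \in Z}\Tr\Res_R(f\xi_j^i)$, and the principal parts of $V$ along $Z$ form the annihilator of $\Omega|_Z$. So $\lambda_j^i=0$ if and only if $\xi_j^i|_Z\in\Omega|_Z$, and \eqref{eq:pattern} follows.

It remains to solve \eqref{eq:det}. We first do so over $k(\!(s)\!)$. Write the completion of $C$ along $T$ as $\cO_T[\![z]\!]$. For $v\in\cO_T[\![s]\!]^*$, the substitution $z=s/v$ gives a point of $\mathcal Z(k(\!(s)\!))$, at which
\[
s\,\Delta_\xi\equiv\Tr_{\cO_T/k}\big(a\,\rho(\xi)\,v\big)\pmod s .
\]
Here $a \in \cO_T$ does not depend on $\xi$ or $v$, and it is a unit because the hyperplane $\Omega|_T$ contains neither summand. The linear forms in $v$ belonging to the differentials in \eqref{eq:det} are independent. As $m>3$, there is $v_0\in\cO_T^*$ at which all of them vanish except that of $\eta_2$. By Hensel's lemma, $v_0$ lifts to a solution of \eqref{eq:det} over $k(\!(s)\!)$ at which the equations have independent differentials.

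Make the solution set of \eqref{eq:det} affine by adding the coordinate $1/\Delta_{\eta_2}$, and let $\mathcal Y$ be its irreducible component through this smooth point. Since $k$ is algebraically closed in $k(\!(s)\!)$, the variety $\mathcal Y$ is geometrically irreducible. Its dimension is between $2m-5$ and $2m$. By B\'ezout's inequality its degree is at most $(\deg H)^{2m}(2m+1)^6=g^{O(m)}$. As $m\le c_1+\kappa$ and $q>g^{c_2\kappa}$, the estimate \eqref{eq:CM} gives a rational point.
\end{proof}

\section{Recovering the curve}\label{sec:curve}

We first turn \eqref{eq:key} into an isomorphism of fields. The last step, by the fundamental theorem of projective geometry, is a device used by Bogomolov and Tschinkel \cite{BT}.

\begin{Lemma}\label{fields}
For each $\fp$ in Proposition \ref{key} there are an isomorphism of fields $\tau:k(\fp')\to k(\fp)$ and a subfield $k_0\subset k(\fp)$ of degree at most $n$ over $k$, such that $h_\fq(\fp)\in k_0^*\,\tau(h'_\fq(\fp'))$ for all $\fq\in\cQ$.
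\end{Lemma}

\begin{proof}
Write $F=k(\fp)$ and $F'=k(\fp')$, and let $k_0=\{y\in F:y\cD\subset\cD\}$. This is a field over which $\cD$ is a vector space. By \eqref{eq:onto} and the case $A_0=A_1$ of \eqref{eq:key}, the rule $k^*h'_\fq(\fp')\mapsto k_0^*h_\fq(\fp)$ defines a surjective homomorphism $\vartheta:F'^*\to F^*/k_0^*$. As $F'^*$ is cyclic of the same order as $F^*$, the kernel is $k_0'^*$, where $k_0'$ is the subfield with $|k_0'|=|k_0|$. So $\vartheta$ induces a bijection between the projective spaces of $F'/k_0'$ and $F/k_0$. We claim that
\begin{equation}\label{eq:line}
\vartheta(x+y)\in\langle\vartheta x,\vartheta y\rangle\quad\text{whenever } x,\ y,\ x+y\in F'^*,
\end{equation}
where the brackets denote the span over $k_0$.

Let $\mathcal E$ be the set of $h\in F$ satisfying an equation $(a_1+hb_1)/d_1=(a_2+hb_2)/d_2$ with $a_i,b_i,d_i\in\cD$ and $b_1/d_1\ne b_2/d_2$. Then $|\mathcal E|\le \Lambda^6$. Suppose that $h\notin\mathcal E$ and $z\cD\subset\cD+h\cD$, and write $zv=a_v+hb_v$ for each nonzero $v\in\cD$. Then $b_v/v$ is independent of $v$, and hence so is $a_v/v$. Both therefore lie in $k_0$, and $z\in\langle1,h\rangle$. Combined with \eqref{eq:key}, this proves \eqref{eq:line} unless $y/x$ lies in a fixed set of size at most $\Lambda^7$.

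For general $x$ and $y$, apply this to $(x,z)$, $(y,x+z)$ and $(x+y+z,-z)$. We get $\vartheta(x+y)\in\langle\vartheta x,\vartheta y,\vartheta z\rangle$ for all but $O(\Lambda^7)$ elements $z\in F'$. As $|F'|\ge\Lambda^{c_1}$, there is such a $z$ with $\vartheta z\notin\langle\vartheta x,\vartheta y,\vartheta(x+y)\rangle$, and \eqref{eq:line} follows.

Thus $\vartheta$ is a collineation between spaces of dimension at least two. It is induced by a semilinear bijection $\tau$, which we normalize by $\tau(1)=1$. For $x\ne0$, the maps $y\mapsto\tau(xy)$ and $y\mapsto\tau(x)\tau(y)$ induce the same collineation, so they are proportional. They agree at $y=1$, so $\tau$ is multiplicative.
\end{proof}

\begin{Lemma}\label{sidon}
Let $0\ne\gamma\in\Pic^0C'$. There are at most $d+1$ simple places $Q$ of $C'$ of degree at most $m_1$ such that $[Q-S]=\gamma$ for some place $S$.
\end{Lemma}

\begin{proof}
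Fix one solution $(Q_1,S_1)$, and let $(Q,S)$ be another with $Q\ne Q_1$. A function with divisor $Q_1+S-S_1-Q$ lies in $k(B')$, as $2m_1\le w'$. It has a pole at $Q$, hence at another place in the same fiber, which must be $S_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
We begin by comparing $B$ and $B'$. Fix $\fq_1\ne\fq_0$ in $\cQ$. The function $h_{\fq_1}$ has prime degree $e$, so $h_{\fq_1}$ and $h_\fq$ generate $k(B)$ unless $h_\fq\in k(h_{\fq_1})$. In that case $\fq$ is one of the $q+1$ members of the pencil spanned by $\fq_0$ and $\fq_1$. The same holds on $B'$. Since $|\cQ|\ge q^{m-1}$ by \eqref{eq:onto}, there is $\fq_2 \in \cQ$ such that $(h_{\fq_1},h_{\fq_2})$ and $(h'_{\fq_1},h'_{\fq_2})$ map $B$ and $B'$ birationally onto plane curves of degree at most $2e$.

Many of the isomorphisms $\tau$ of Lemma \ref{fields} have the same restriction to $k$. Replacing $C'$ and $B'$ by a Frobenius twist, we may assume that these are $k$-linear. Each then gives points $x\in B(\F_{q^m})$ and $x'\in B'(\F_{q^m})$, lying on $\fp$ and $\fp'$, with
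\[
h_{\fq_i}(x)=a_i\,h'_{\fq_i}(x'),\qquad a_i\in k_0^*,\quad i=1,2.
\]
There are at most $n\Lambda^2$ possibilities for $(k_0,a_1,a_2)$, so one of them occurs for many $\fp$. By B\'ezout's theorem the two plane curves coincide after scaling by $(a_1,a_2)$. We obtain an isomorphism $\beta:B\otimes k_0\to B'\otimes k_0$ with $\beta(x)=x'$ for many $\fp$. Let $\beta_1,\dots,\beta_s$, with $s\le n$, be its conjugates over $k$.

The points $(y,y')\in C\times C'$ with $\pi'(y')=\beta_i\pi(y)$ for some $i$ form a possibly reducible curve over $k$, whose projections are separable of degree at most $nd$. For each of the above $\fp$, choose a simple place $R$ over it. The point $(x,x')$ lifts to a closed point of degree $m$ on this curve, lying over $R$ and $\sigma R$. Some irreducible component contains many of these points. Let $\Gamma$ be its normalization, which may have a larger constant field, and let $p_1,p_2$ be the projections. The homomorphism
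\[
\phi=\psi\circ p_{1*}-p_{2*}:\Pic\Gamma\longrightarrow\Pic^0C'
\]
vanishes at many places of degree $m$. By \eqref{eq:weil}, the group $I=\phi(\Pic^0\Gamma)$ has order $\Lambda^{O(1)}$, and each $\gamma\in I$ is the value of $\phi$ at many places $z$ of degree $m$. For all but few of these, $p_{1*}z$ and $p_{2*}z$ are simple places, and then $\gamma=[\sigma p_{1*}z-p_{2*}z]$. Lemma \ref{sidon} gives $\gamma=0$. Hence $\phi$ vanishes on every class of degree divisible by $m$.

We claim that $r=\deg p_1$ equals $1$. For one of the many places $R$, put $F=p_{2*}p_1^*R$. As $\phi(p_1^*R)=0$, there is a function on $C'$ with divisor $r\,\sigma R-F$. It lies in $k(B')$, because $F\le\pi'^*\sum_i\beta_i(\fp)$ and $nm\le w'$. Its only possible zero is the simple place $\sigma R$, so it is constant and $F=r\,\sigma R$. Suppose that $r>1$, and let $\Phi$ be the $k$-Frobenius. For all but few $R$, the image of $\Gamma$ has $r$ distinct points over a geometric point $y$ of $R$. Their second coordinates all lie on $\sigma R$, so two of them are $(y,y')$ and $(y,\Phi^ay')$ with $0<a\le m/2$. The point $\pi'(y')$ of $\fp'$ then has the same image under $\Phi^a$ and under $\beta_j\beta_i^{-1}$, for some $i,j$. For each $a,i,j$, such points are the $\F_{q^a}$-points of a twist of $B'$, so there are $O(gq^{m/2})$ of them. This leaves few possibilities for $\fp$, a contradiction.

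So $\alpha=p_2\circ p_1^{-1}:C\to C'$ is a separable morphism between curves of the same genus $g\ge2$, hence an isomorphism. Since $I=0$, it induces $\psi$ on $J_C(k)$.
\end{proof}

\section{Fundamental groups}

Mochizuki \cite{M}, building on Tamagawa \cite{T}, proved that $\pi_1(C)$ determines $C$. The argument of \cite{BV} needs only the geometrically metabelian quotient; see also \cite[Theorem 2.7]{Y}. That quotient is solvable in three steps. For rigid curves two steps are enough. Let $\Pi_C$ be the maximal metabelian quotient of the arithmetic fundamental group $\pi_1(C)$.

\begin{Theorem}
Let $C/k$ be as in Theorem \ref{main} or Theorem \ref{width}, and let $C'/k$ be any curve. If the profinite groups $\Pi_C$ and $\Pi_{C'}$ are isomorphic, then so are the schemes $C$ and $C'$.
\end{Theorem}

\begin{proof}
We adapt \cite[\S3]{BV}. By class field theory, $\Pi_C^{\rm ab}$ is the profinite completion of $\Pic C$, and the commutator subgroup of $\pi_1(C)$ is $\pi_1(H\otimes\bar k)$, where $H=H(C)$. For a prime $l\ne p$, the pro-$l$ part of $[\Pi_C,\Pi_C]$ is therefore the Tate module $T_lJ_H$. Its rank determines the genus $g_H$ of $H$, and $\gamma\in\Pi_C^{\rm ab}$ acts on it with determinant $q^{g_H\deg\gamma}$. The map $a\mapsto q^{g_Ha}$ from $\widehat\Z$ to $\prod_{l\ne p}\Z_l^*$ is injective. So the given isomorphism preserves degrees, and it restricts to an isomorphism $\psi:\Pic C\to\Pic C'$.

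Choose $D_{C'}$ in the class $\psi[D_C]$. The numerators of the $L(t,C,\chi)$ are the reversed characteristic polynomials of $[D_C]$ on the eigenspaces of $J_C(k)$ in $T_lJ_H\otimes\bar{\mathbb Q}_l$. Hence \eqref{eq:match} holds, and the rigidity of $C$ gives the result.
\end{proof}

\end{document}
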